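\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bR}{\mathbb R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\tL}{{}^t\!L}
\newcommand{\tP}{{}^t\!P}
\newcommand{\tg}{{}^t\!\vec g}
\newcommand{\tG}{{}^t\vec G}

\begin{document}
\title[Green's matrices by harmonic replacement]
{A short construction of Green's matrices for elliptic systems in two dimensional domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorems of Dong and Kim on Green's matrices of planar elliptic systems with bounded measurable coefficients. Outside any small disc about the pole, the Green's matrix is exactly the solution of a Lax--Milgram problem. Its symmetry and its logarithmic bound follow from a single energy identity.
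\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Dirichlet problem for a strongly elliptic system
\[
(L\vec u)^i=\sum_{j=1}^N\sum_{\alpha,\beta=1}^2 D_\alpha\big(A^{\alpha\beta}_{ij}(x)D_\beta u^j\big),\qquad i=1,\dots,N,
\]
with bounded measurable coefficients in a domain $\Omega\subset\bR^2$. Informally, its Green's matrix is the solution of $L\vec G(\cdot,y)=-\delta_y I$ that vanishes on $\partial\Omega$. Dong and Kim \cite{DK} proved that it exists, is unique, and has a logarithmic bound whenever $\Omega$ has finite area or finite width, however irregular $\partial\Omega$ may be. They also treated domains above a Lipschitz graph.

We give a short proof of both results; see Theorems~\ref{thm1} and~\ref{thm2}. The second is obtained for every simply connected $\Omega\ne\bR^2$, with constants independent of $\Omega$. The proof uses only the Lax--Milgram theorem and basic properties of Sobolev functions. The one regularity estimate it needs is proved below.

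We recall the earlier constructions. Scalar equations were treated by Littman, Stampacchia, and Weinberger \cite{LSW} and by Gr\"uter and Widman \cite{GW}. The method of \cite{GW}, extended to systems by Hofmann and Kim \cite{HK} in dimensions $n\ge3$, replaces $\delta_y$ by an average over a small ball and extracts a weak limit. For systems in bounded planar Lipschitz domains, Dolzmann and M\"uller \cite{DM} used $L^p$ theory. Taylor, Kim, and Brown \cite{TKB}, who allow mixed boundary conditions in such domains, used reverse H\"older inequalities and adapted Hardy and $BMO$ spaces. Dong and Kim integrate in time the Dirichlet heat kernel constructed in \cite{CDK1}; see also \cite{AMcT,CDK2}. Conlon, Giunti, and Otto \cite{CGO} use a higher order regularization, which in planar domains of finite width gives a Green's matrix for almost every pole. Our argument needs no parabolic theory, higher integrability, $BMO$ estimates, or weak compactness.

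The strategy is to change the functional used in \cite{GW,HK}. Instead of averaging a test function over $B_r(y)$, we replace it in that disc by the solution of the transposed system with the same boundary values, and evaluate at $y$. The Lax--Milgram solutions $\vec g_{y,r}$ for these functionals agree exactly, for two different radii, outside the larger disc. They therefore patch together to give $\vec G(\cdot,y)$. Moreover, if $a$ is the bilinear form of $L$ and $\tg$ refers to the transposed operator, then
\[
\vec G(x,y)=a(\vec g_{y,r},\tg_{x,s})\qquad\text{whenever } B_s(x)\cap B_r(y)=\emptyset .
\]
This formula makes the symmetry evident. For $r=s=|x-y|/2$, both arguments have energy norm $O(\sqrt{\ln(1/r)})$ as $r\to0$, which gives the logarithmic bound.

The ingredients are classical. The functional is Poincar\'e's balayage of $\delta_y$ onto a circle, in variational form. For the Laplacian, the formula says that $G(x,y)$ is the mutual Green energy of the uniform measures on two circles, a form of the mean value property used, for example, in \cite{DS}. The regularity estimate is Morrey's \cite{Morrey}, and we prove it by Widman's hole-filling method \cite{Widman}. What we add is the observation that balayage can serve as the definition of $\vec G$ for nonsymmetric systems, where there is no maximum principle, and that the theorems of \cite{DK} then follow directly.

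Section~\ref{sec2} fixes notation and states the results. Sections~\ref{sec3} and~\ref{sec4} contain their proofs. In Section~\ref{sec5} we observe that the construction works in every Green domain.

\section{Preliminaries and main results}\label{sec2}

\subsection{Elliptic systems and notation}
Let $\Omega\subset\bR^2$ be open and connected, and write $d_x=\dist(x,\partial\Omega)$. Repeated indices are summed. The coefficients are measurable, and for some $\lambda,\Lambda>0$ they satisfy
\begin{equation}\label{ell}
A^{\alpha\beta}_{ij}(x)\xi^j_\beta\xi^i_\alpha\ge\lambda|\vec\xi|^2,\qquad
\sum_{i,j,\alpha,\beta}|A^{\alpha\beta}_{ij}(x)|^2\le\Lambda^2
\qquad\forall x\in\Omega,\ \vec\xi\in\bR^{2N}.
\end{equation}
We write $\norm{\cdot}_E$ for the norm of $L^2(E)$ and omit $E$ when $E=\Omega$. The form
\[
a(\vec u,\vec v)=\int_\Omega A^{\alpha\beta}_{ij}D_\beta u^jD_\alpha v^i
\]
satisfies $a(\vec u,\vec u)\ge\lambda\norm{D\vec u}^2$ and $|a(\vec u,\vec v)|\le\Lambda\norm{D\vec u}\norm{D\vec v}$. The transposed operator $\tL$ has coefficients $A^{\beta\alpha}_{ji}$, which also satisfy \eqref{ell}, and its form is $(\vec u,\vec v)\mapsto a(\vec v,\vec u)$. A left superscript $t$ marks objects built from $\tL$. Unless indicated otherwise, $C$ depends only on $\lambda,\Lambda,N$.

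Let $u_{x,r}$ be the mean of $u$ over the open disc $B_r(x)$. We use Poincar\'e's inequality $\norm{u-c}_E\le Cr\norm{Du}_E$, with an absolute constant, where $E$ is a disc $B_r(x)$ or an annulus $B_{2r}(x)\setminus B_r(x)$ and $c$ is the mean of $u$ over $E$. For $u\in W^{1,2}_0(B_r(x))$ it holds on the disc with $c=0$. It implies
\begin{equation}\label{means}
|u_{z,s}-u_{x,r}|\le C(r/s)\norm{Du}_{B_r(x)}\qquad\text{if }B_s(z)\subset B_r(x).
\end{equation}
For concentric discs there is a better, equally well known, bound.

\begin{lemma}\label{lem:log}
If $u\in W^{1,2}(B_R(x))$ and $0<r\le R$, then
\[
|u_{x,r}-u_{x,R}|\le\big(1+\ln(R/r)\big)^{1/2}\norm{Du}_{B_R(x)}.
\]
\end{lemma}

\begin{proof}
Take $x=0$. The Lipschitz field $F(z)=\frac{z}{2\pi}\big(R^{-2}-\max(r,|z|)^{-2}\big)$ vanishes on $\partial B_R$, and $\operatorname{div}F=|B_R|^{-1}-|B_r|^{-1}1_{B_r}$. Hence $u_{0,r}-u_{0,R}=\int_{B_R}F\cdot Du$. Since $|F(z)|\le(2\pi\max(r,|z|))^{-1}$, we have $\norm{F}_{B_R}^2\le1+\ln(R/r)$.
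\end{proof}

\subsection{The energy space}
As in \cite{DK}, $Y^{1,2}_0(\Omega)$ consists of the weakly differentiable $u$ with $Du\in L^2(\Omega)$ such that $\eta u\in W^{1,2}_0(\Omega)$ for every $\eta\in C_c^\infty(\bR^2)$. We extend these functions by zero, so that they lie in $W^{1,2}_{loc}(\bR^2)$. The domain will enter the construction only through the quantity
\[
\kappa(x,r)=1+\sup\big\{|u_{x,r}|:u\in C_c^\infty(\Omega),\ \norm{Du}\le1\big\}
\]
and the condition
\begin{equation}\label{K}
\kappa(x_0,r_0)<\infty\quad\text{for some disc }B_{r_0}(x_0)\subset\bR^2 .
\end{equation}
By Lemma~\ref{lem:log},
\begin{equation}\label{kappa}
\kappa(x,r)\le\kappa(x,R)+\big(1+\ln(R/r)\big)^{1/2}\qquad\text{for }0<r\le R.
\end{equation}
The next lemma is standard (cf.\ \cite[\S1.3.4]{MZ}); we include its proof.

\begin{lemma}\label{lem:Y}
Assume \eqref{K}. Then $Y^{1,2}_0(\Omega)$ is a Hilbert space with norm $\norm{Du}$, the subspace $C_c^\infty(\Omega)$ is dense, and $\norm{u}_B\le C(\Omega,B)\norm{Du}$ for every disc $B$. In particular, $\kappa(\cdot,r)$ is locally bounded for each $r>0$, and $|u_{x,r}|\le\kappa(x,r)\norm{Du}$ for all $u\in Y^{1,2}_0(\Omega)$.
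\end{lemma}

\begin{proof}
For $u\in C_c^\infty(\Omega)$, the bound on $\norm u_B$ follows from \eqref{K}, \eqref{means}, and Poincar\'e's inequality on a disc containing $B\cup B_{r_0}(x_0)$. Thus the completion of $C_c^\infty(\Omega)$ in the norm $\norm{Du}$ embeds in $W^{1,2}_{loc}(\bR^2)$ and is contained in $Y^{1,2}_0(\Omega)$.

Conversely, let $u\in Y^{1,2}_0(\Omega)$. We must approximate $u$ in $L^2_{loc}(\bR^2)$ by test functions, with gradients converging in $L^2$. The truncations $\max(-n,\min(u,n))$ lie in $Y^{1,2}_0(\Omega)$ and converge to $u$ in this sense, so we may assume that $u$ is bounded. The cutoffs $\zeta_n(z)=\min\{1,(2-n^{-1}\ln|z|)_+\}$ tend to $1$ and have $\norm{D\zeta_n}_{\bR^2}^2=2\pi/n$. Hence $\zeta_nu\to u$ in the same sense, and $\zeta_nu\in W^{1,2}_0(\Omega)$.
\end{proof}

Put $H=Y^{1,2}_0(\Omega)^N$. A weak solution in $H$ of $L\vec u=-\vec f$ is a function $\vec u\in H$ with $a(\vec u,\vec\phi)=\int_\Omega\vec f\cdot\vec\phi$ for all $\vec\phi\in C_c^\infty(\Omega)^N$. If \eqref{K} holds and $\vec f\in C_c^\infty(\Omega)^N$, Lemma~\ref{lem:Y} extends this identity to all $\vec\phi\in H$, and the Lax--Milgram theorem gives exactly one solution.

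\subsection{Main results}
The first theorem is the main result of \cite{DK}. Let $\delta(\Omega)\in(0,\infty]$ be the infimum of the widths of the strips containing $\Omega$.

\begin{theorem}\label{thm1}
Assume \eqref{ell} and $\gamma:=\max(|\Omega|^{-1},\delta(\Omega)^{-2})>0$. There is exactly one $N\times N$ matrix function $\vec G$ on $\{(x,y)\in\Omega\times\Omega:x\ne y\}$ such that
\begin{enumerate}
\item $\vec G$ is continuous;
\item $\vec G(x,\cdot)$ is locally integrable for each $x\in\Omega$;
\item for each $\vec f\in C_c^\infty(\Omega)^N$, the function $x\mapsto\int_\Omega\vec G(x,y)\vec f(y)\,dy$ is the unique weak solution in $H$ of $L\vec u=-\vec f$.
\end{enumerate}
For every $y\in\Omega$ it satisfies
\begin{gather}
\int_\Omega A^{\alpha\beta}_{ij}D_\beta G_{jk}(\cdot,y)D_\alpha\phi^i=\phi^k(y)
\qquad\forall\vec\phi\in C_c^\infty(\Omega)^N,\label{eqn}\\
(1-\eta)\vec G(\cdot,y)\in Y^{1,2}_0(\Omega)^{N\times N},\label{bdry}
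\end{gather}
the latter for all $\eta\in C_c^\infty(\Omega)$ equal to $1$ on some $B_r(y)$ with $r<d_y$. For all $r>0$, $1\le q<\infty$, and $1\le p<2$,
\begin{equation}\label{Lp}
\vec G(\cdot,y),\,\vec G(y,\cdot)\in L^q(\Omega\cap B_r(y)),\qquad
D\vec G(\cdot,y),\,D\vec G(y,\cdot)\in L^p(\Omega\cap B_r(y)).
\end{equation}
The Green's matrices of $L$ and $\tL$ are related by
\begin{equation}\label{sym}
\vec G(x,y)=\tG(y,x)^T.
\end{equation}
Finally, with $C=C(\lambda,\Lambda,N)$,
\begin{equation}\label{logbd}
|\vec G(x,y)|\le C\left(\frac1{\gamma R^2}+\ln\frac R{|x-y|}\right)
\quad\text{if }0<|x-y|<R:=\tfrac12\max(d_x,d_y).
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
The proof gives \eqref{logbd} with $1+\ln(1/(\gamma R^2))$ in place of $1/(\gamma R^2)$. If $|\Omega|<\infty$, it also gives \eqref{Lp} on all of $\Omega$.
\end{remark}

A domain above a Lipschitz graph is homeomorphic to a half-plane, so the next theorem contains the second result of \cite{DK}.

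\begin{theorem}\label{thm2}
Assume \eqref{ell}, and let $\Omega\ne\bR^2$ be simply connected. Then the conclusions of Theorem~\ref{thm1} hold with \eqref{logbd} replaced by
\begin{equation}\label{global}
|\vec G(x,y)|\le C\min\left\{1+\ln_+\frac{d_{x,y}}{|x-y|},\ \Big(\frac{d_{x,y}}{|x-y|}\Big)^\mu\right\}
\qquad\forall x\ne y.
\end{equation}
Here $d_{x,y}=\min(d_x,d_y)$, $\ln_+=\max(\ln,0)$, $C=C(\lambda,\Lambda,N)$, and $\mu=\mu(\lambda,\Lambda)\in(0,1)$. In particular, $\vec G(x,y)\to0$ when one point is fixed and the other tends to infinity.
\end{theorem}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

Put $\ell=\gamma^{-1/2}=\min(|\Omega|^{1/2},\delta(\Omega))$. For $u\in C_c^\infty(\Omega)$, Sobolev's inequality gives $\norm u\le\norm{Du}_{L^1(\Omega)}\le|\Omega|^{1/2}\norm{Du}$, and integration across a strip gives $\norm u\le\delta(\Omega)\norm{Du}$. Thus $\norm u\le\ell\norm{Du}$, and
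\begin{equation}\label{kl}
\kappa(x,\ell)\le2\qquad\forall x\in\Omega.
\end{equation}
So \eqref{K} holds. \emph{In Sections~\ref{sec31} and~\ref{sec32} we use no other property of $\Omega$.}

\subsection{Construction of the Green's matrix}\label{sec31}
For $\vec u\in H$ and a disc $B\subset\bR^2$, we say that $L\vec u=0$ in $B$ if $a(\vec u,\vec\phi)=0$ for all $\vec\phi\in H$ with compact support in $B$. When $B\subset\Omega$, it is equivalent to require this for all $\vec\phi\in W^{1,2}_0(B)^N$. We begin with Morrey's estimate.

\begin{lemma}\label{lem:morrey}
Let $\vec u\in H$ satisfy $L\vec u=0$ in $B_R(x)\subset\Omega$. Then $\vec u$ has a continuous representative in $B_R(x)$, and for some $\mu=\mu(\lambda,\Lambda)\in(0,1)$,
\begin{align}
\norm{D\vec u}_{B_r(x)}&\le2(r/R)^\mu\norm{D\vec u}_{B_R(x)}&&\forall r\in(0,R],\label{decay}\\
|\vec u(x)-\vec u_{x,R}|&\le C\norm{D\vec u}_{B_R(x)},\label{center}\\
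|\vec u(z)-\vec u(x)|&\le C(|z-x|/R)^\mu\norm{D\vec u}_{B_R(x)}&&\forall z\in B_{R/2}(x).\label{holder}
\end{align}
\end{lemma}

\begin{proof}
Let $2r\le R$, let $T=B_{2r}(x)\setminus B_r(x)$, and let $\vec c$ be the mean of $\vec u$ over $T$. Choose $0\le\eta\in C_c^\infty(B_{2r}(x))$ with $\eta=1$ on $B_r(x)$ and $|D\eta|\le2/r$. Testing with $\eta(\vec u-\vec c)$ and using Poincar\'e's inequality on $T$, we get
\[
\norm{D\vec u}_{B_r(x)}^2\le\frac{2\Lambda}{\lambda r}\norm{D\vec u}_T\norm{\vec u-\vec c}_T\le K\norm{D\vec u}_T^2,
\]
where $K=K(\lambda,\Lambda)\ge1$. Adding $K\norm{D\vec u}_{B_r(x)}^2$ to both sides gives $\norm{D\vec u}_{B_r(x)}\le2^{-\mu}\norm{D\vec u}_{B_{2r}(x)}$ with $4^{-\mu}=K/(K+1)$. Iteration yields \eqref{decay}.

By \eqref{means} and \eqref{decay}, $|\vec u_{x,s}-\vec u_{x,r}|\le C(r/R)^\mu\norm{D\vec u}_{B_R(x)}$ for $r/2\le s\le r\le R$. Summing over dyadic radii shows that $\vec u(x):=\lim_{r\to0}\vec u_{x,r}$ exists and satisfies \eqref{center}. The same applies to every disc contained in $B_R(x)$, and by Lebesgue's theorem these limits represent $\vec u$. If $r=|z-x|<R/2$, then \eqref{center} on $B_r(z)$ and on $B_{2r}(x)$, together with \eqref{means}, gives $|\vec u(z)-\vec u(x)|\le C\norm{D\vec u}_{B_{2r}(x)}$. Now \eqref{decay} implies \eqref{holder}. Applied at each center, \eqref{holder} gives continuity.
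\end{proof}

Point values of solutions will always refer to this representative.

Let $B=B_r(y)\subset\Omega$ and $\vec u\in H$. By the Lax--Milgram theorem, there is a unique $\vec w\in W^{1,2}_0(B)^N$ with $L(\vec u+\vec w)=0$ in $B$, and $\norm{D\vec w}\le(\Lambda/\lambda)\norm{D\vec u}_B$. We call
\[
P_{y,r}\vec u:=\vec u+\vec w
\]
the \emph{harmonic replacement} of $\vec u$ in $B$. The map $P_{y,r}$ is linear and fixes every $\vec u$ with $L\vec u=0$ in $B$. Since $|\vec w_{y,r}|\le C\norm{D\vec w}$, the estimate \eqref{center} for $\vec u+\vec w$ gives
\begin{equation}\label{repl}
|(P_{y,r}\vec u)(y)-\vec u_{y,r}|\le C\norm{D\vec u}_{B_r(y)}.
\end{equation}
The right side tends to zero with $r$, so
\begin{equation}\label{leb}
\lim_{r\to0}(P_{y,r}\vec u)(y)=\vec u(y)\quad\text{at every Lebesgue point $y\in\Omega$ of }\vec u.
\end{equation}
The same statements hold for $\tP_{y,r}$. Both replacements change a function by an element of $W^{1,2}_0(B)^N$, and therefore
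\begin{equation}\label{adj}
a(P_{y,r}\vec u,\vec v)=a(P_{y,r}\vec u,\tP_{y,r}\vec v)=a(\vec u,\tP_{y,r}\vec v)\qquad\forall\vec u,\vec v\in H.
\end{equation}

By \eqref{repl}, the linear maps $\vec\phi\mapsto(P_{y,r}\vec\phi)(y)$ and $\vec\phi\mapsto(\tP_{y,r}\vec\phi)(y)$ have norm at most $C\kappa(y,r)$ on $H$. For $0<r\le d_y$ and $k=1,\dots,N$, the Lax--Milgram theorem thus gives unique $\vec g^k_{y,r},\,\tg^k_{y,r}\in H$ such that
\begin{equation}\label{defg}
a(\vec g^k_{y,r},\vec\phi)=(\tP_{y,r}\vec\phi)^k(y),\qquad
a(\vec\phi,\tg^k_{y,r})=(P_{y,r}\vec\phi)^k(y)\qquad\forall\vec\phi\in H,
\end{equation}
and they satisfy
\begin{equation}\label{energy}
\norm{D\vec g^k_{y,r}}+\norm{D\,\tg^k_{y,r}}\le C\kappa(y,r).
\end{equation}

\begin{lemma}\label{lem:key}
Let $0<s\le r\le d_y$. Then
\begin{enumerate}
\item[(i)] $L\vec g^k_{y,r}=0$ in every disc disjoint from $B_r(y)$;
\item[(ii)] $\vec g^k_{y,r}=P_{y,r}\vec g^k_{y,s}$, and hence $\vec g^k_{y,s}-\vec g^k_{y,r}\in W^{1,2}_0(B_r(y))^N$.
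\end{enumerate}
\end{lemma}

\begin{proof}
If $\vec\phi\in H$ vanishes in $B_r(y)$, so does $\tP_{y,r}\vec\phi=\vec\phi$. This proves (i). For any $\vec\phi\in H$, the function $\tP_{y,r}\vec\phi$ solves the transposed system in $B_s(y)$, so it is fixed by $\tP_{y,s}$. By \eqref{adj} and \eqref{defg},
\[
a(P_{y,r}\vec g^k_{y,s},\vec\phi)=a(\vec g^k_{y,s},\tP_{y,r}\vec\phi)
=(\tP_{y,r}\vec\phi)^k(y)=a(\vec g^k_{y,r},\vec\phi),
\]
which proves (ii).
\end{proof}

By (i) and Lemma~\ref{lem:morrey}, $\vec g^k_{y,r}$ is continuous in $\Omega\setminus\overline{B_r(y)}$. For $x\ne y$ we define
\begin{equation}\label{defG}
\text{the $k$-th column of }\vec G(x,y):=\vec g^k_{y,r}(x),\qquad\text{where }r\le d_y,\ r<|x-y|.
\end{equation}
By (ii), the choice of $r$ does not matter. We define $\tG$ in the same way from $\tg^k_{y,r}$.

Let $B_s(x)$ and $B_r(y)$ be disjoint discs in $\Omega$. By (i), $P_{x,s}$ fixes $\vec g^k_{y,r}$. Taking $\vec\phi=\vec g^k_{y,r}$ in the equation that defines $\tg^i_{x,s}$, we obtain the main identity
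\begin{equation}\label{main}
G_{ik}(x,y)=a(\vec g^k_{y,r},\tg^i_{x,s}).
\end{equation}
The corresponding identity for $\tL$ gives the same value for ${}^tG_{ki}(y,x)$, which proves \eqref{sym}. From \eqref{main} and \eqref{energy} we also get
\begin{equation}\label{kk}
|\vec G(x,y)|\le C\kappa(x,s)\,\kappa(y,r)\qquad\text{for disjoint }B_s(x),\,B_r(y)\subset\Omega.
\end{equation}

To prove continuity at $(x_0,y_0)$, choose disjoint discs $B_{2r}(x_0)$ and $B_{2r}(y_0)$ in $\Omega$. By \eqref{holder} and \eqref{energy},
\[
|\vec G(x,y)-\vec G(x_0,y)|\le C(|x-x_0|/r)^\mu\kappa(y,r)\qquad\forall x\in B_r(x_0),\ y\in B_r(y_0).
\]
Here $\kappa(\cdot,r)$ is bounded on $B_r(y_0)$, and $\vec G(x_0,\cdot)=\tG(\cdot,x_0)^T$ is continuous at $y_0$. Property (1) follows.

\subsection{Proof of the $L^p$ estimates, the identities, and uniqueness}\label{sec32}
Fix $y\in\Omega$, put $r_n=2^{-n}d_y$, and let $\vec G_n$ be the matrix with columns $\vec g^k_{y,r_n}$. By Lemma~\ref{lem:key}, the entries of $\vec G_{n+1}-\vec G_n$ lie in $W^{1,2}_0(B_{r_n}(y))$. For $1\le p<2$, H\"older's inequality, \eqref{energy}, and \eqref{kappa} give
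\[
\norm{D(\vec G_{n+1}-\vec G_n)}_{L^p(\Omega)}\le Cr_n^{2/p-1}\big(\kappa(y,d_y)+\sqrt{n+2}\,\big).
\]
The right side is summable in $n$, and $\vec G_n=\vec G(\cdot,y)$ a.e.\ in $\Omega\setminus B_{r_n}(y)$. Hence
\begin{equation}\label{conv}
\vec G_n-\vec G_0\to\vec G(\cdot,y)-\vec G_0\quad\text{in }W^{1,p}_0(B_{d_y}(y))\qquad\forall p\in[1,2).
\end{equation}
Since $\vec G_0\in W^{1,2}_{loc}(\bR^2)$, the zero extension of $\vec G(\cdot,y)$ lies in $W^{1,p}_{loc}(\bR^2)$ for all $p<2$. By Sobolev's embedding it lies in $L^q_{loc}(\bR^2)$ for all $q<\infty$. The same holds for $\tG(\cdot,y)$, so \eqref{sym} yields \eqref{Lp} and property (2).

For $\vec\phi\in C_c^\infty(\Omega)^N$, let $n\to\infty$ in $a(\vec g^k_{y,r_n},\vec\phi)=(\tP_{y,r_n}\vec\phi)^k(y)$. By \eqref{conv} and \eqref{leb}, the limit is \eqref{eqn}. If $\eta\in C_c^\infty(\Omega)$ equals $1$ on $B_r(y)$, the $k$-th column of $(1-\eta)\vec G(\cdot,y)$ is $(1-\eta)\vec g^k_{y,r}\in H$. This is \eqref{bdry}.

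Next let $\vec f\in C_c^\infty(\Omega)^N$, and let $\vec u\in H$ be the weak solution of $L\vec u=-\vec f$. By \eqref{defg},
\[
(P_{x,r}\vec u)^i(x)=a(\vec u,\tg^i_{x,r})=\int_\Omega\vec f\cdot\tg^i_{x,r}.
\]
Let $r=2^{-n}d_x\to0$. Using \eqref{leb}, \eqref{conv} for $\tL$, and \eqref{sym}, we find for a.e.\ $x$ that
\[
u^i(x)=\int_\Omega{}^tG_{ji}(y,x)f^j(y)\,dy=\int_\Omega G_{ij}(x,y)f^j(y)\,dy .
\]
This is property (3).

Suppose that $\tilde{\vec G}$ also has properties (1)--(3). Let $U,V$ be discs with disjoint closures in $\Omega$, and let $\vec f\in C_c^\infty(V)^N$. The function $x\mapsto\int_V(\vec G-\tilde{\vec G})(x,y)\vec f(y)\,dy$ is continuous on $U$ by (1) and vanishes a.e.\ by (3), so it vanishes on $U$. As $\vec f$ is arbitrary, (1) gives $\vec G=\tilde{\vec G}$ on $U\times V$. This proves uniqueness.

\subsection{Proof of the logarithmic bound \eqref{logbd}}
Every disc in $\Omega$ has radius at most $\ell$, so $R\le\ell$. If $0<|x-y|<R$, then $\min(d_x,d_y)\ge2R-|x-y|>R$. We may therefore take $r=s=|x-y|/2$ in \eqref{kk}. By \eqref{kappa} and \eqref{kl},
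\[
|\vec G(x,y)|\le C\left(1+\ln\frac{2\ell}{|x-y|}\right)
=C\left(1+\ln\frac{2\ell}R+\ln\frac R{|x-y|}\right).
\]
Since $1+\ln(2\ell/R)\le2\ell/R\le2/(\gamma R^2)$, we obtain \eqref{logbd}. Theorem~\ref{thm1} is proved. \qed

\medskip
The last display also gives the first assertion of Remark~\ref{rem}. For the second, $\norm u\le\ell\norm{Du}$ and Lemma~\ref{lem:Y} show that $\vec G_0\in W^{1,2}_0(\Omega)$. If $|\Omega|<\infty$, then \eqref{conv} gives $\vec G(\cdot,y)\in W^{1,p}_0(\Omega)$ for all $p<2$, and Sobolev's inequality and \eqref{sym} apply as before.

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

Let $z\in\partial\Omega$. No loop in the simply connected set $\Omega$ winds around $z$, so each circle $S=\partial B_\rho(z)$ contains a point outside $\Omega$. A function $u\in C_c^\infty(\Omega)$ vanishes at that point, whence $\int_S|u|^2\le(2\pi\rho)^2\int_S|Du|^2$. Integration in $\rho$ gives
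\begin{equation}\label{circ}
\norm u_{B_R(z)\setminus B_r(z)}\le2\pi R\,\norm{Du}_{B_R(z)\setminus B_r(z)}\qquad\text{for }0\le r<R.
\end{equation}
For $x\in\Omega$, let $\bar x$ be a nearest boundary point. Since $B_{d_x}(x)\subset B_{2d_x}(\bar x)$, we get
\begin{equation}\label{bmean}
|u_{x,d_x}|\le8\norm{Du}_{B_{2d_x}(\bar x)}.
\end{equation}
Thus $\kappa(x,d_x)\le9$ and \eqref{K} holds. Sections~\ref{sec31} and~\ref{sec32} now give \eqref{kk} and every assertion of the theorem except \eqref{global}. Also, by \eqref{kappa},
\begin{equation}\label{kd}
\kappa(x,r)\le10\big(1+\ln(d_x/r)\big)^{1/2}\qquad\text{for }0<r\le d_x.
\end{equation}

By Lemma~\ref{lem:Y}, \eqref{circ} and \eqref{bmean} extend to $H$. Consequently, after decreasing $\mu=\mu(\lambda,\Lambda)$ if necessary, \eqref{decay} also holds when $\vec u\in H$ satisfies $L\vec u=0$ in a disc centered on $\partial\Omega$. Indeed, its proof applies with $\vec c=0$: the function $\eta\vec u$ is an admissible test function, and \eqref{circ} replaces Poincar\'e's inequality on $T$.

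We turn to \eqref{global}. By \eqref{sym} we may assume that $d:=d_x\le d_y$. Put $\rho=|x-y|$, so that $d_y\le d+\rho$.

If $\rho\le8d$, then $d_y\le9d$. Taking $r=s=\rho/8$ in \eqref{kk} and using \eqref{kd}, we get
\[
|\vec G(x,y)|\le C\big(1+\ln(72d/\rho)\big).
\]
This implies \eqref{global}, because $1+\ln(72t)\le C\min\{1+\ln_+t,\,t^\mu\}$ for $t\ge1/8$.

If $\rho>8d$, let $r=d_y/4<\rho/2$ and $\vec u=\vec g^k_{y,r}$. Then $\vec u(x)$ is the $k$-th column of $\vec G(x,y)$, and $\norm{D\vec u}\le C$ by \eqref{energy} and \eqref{kd}. Since $|\bar x-y|>7\rho/8$, the disc $B_{\rho/4}(\bar x)$ is disjoint from $B_r(y)$, so $L\vec u=0$ in it by Lemma~\ref{lem:key}. Moreover, $B_d(x)\subset B_{2d}(\bar x)\subset B_{\rho/4}(\bar x)$. By \eqref{center}, \eqref{bmean}, and \eqref{decay} at $\bar x$,
\[
|\vec u(x)|\le|\vec u(x)-\vec u_{x,d}|+|\vec u_{x,d}|\le C\norm{D\vec u}_{B_{2d}(\bar x)}\le C(d/\rho)^\mu .
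\]
As $d/\rho<1$, this is \eqref{global}. Theorem~\ref{thm2} is proved. \qed

\section{Remark on Green domains}\label{sec5}

Following \cite{MZ,DK}, call $\Omega$ a Green domain if $\eta|_\Omega\notin W^{1,2}_0(\Omega)$ for some $\eta\in C_c^\infty(\bR^2)$. In any other domain the constants belong to $H$, so weak solutions are not unique and property (3) cannot hold. This is the only obstruction.

\begin{theorem}
Assume \eqref{ell}, and let $\Omega\subset\bR^2$ be a Green domain. Then the conclusions of Theorem~\ref{thm1} hold with \eqref{logbd} replaced by \eqref{kk}.
\end{theorem}

\begin{proof}
It suffices to verify \eqref{K}. If $\kappa(x,r)=\infty$, there are $u_n\in C_c^\infty(\Omega)$ with $(u_n)_{x,r}=1$ and $\norm{Du_n}\to0$. By \eqref{means} and Poincar\'e's inequality, $u_n\to1$ in $W^{1,2}_{loc}(\bR^2)$. Then $\eta u_n\to\eta|_\Omega$ in $W^{1,2}(\Omega)$ for every $\eta\in C_c^\infty(\bR^2)$, so $\Omega$ is not a Green domain.
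\end{proof}

\end{document}
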